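\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\spnewtheorem{observation}[theorem]{Observation}{\bfseries}{\itshape}
\newcommand{\Y}{\mathcal{Y}}

\begin{document}
\title{Fault-Tolerant Min-Cost Arborescences\\ from One Dual Certificate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Let $G$ be a rooted digraph with edge costs and $n$ non-root nodes. A {\em preserver} is a subgraph that, after any single failure, still contains a min-cost arborescence of what remains of $G$. Dey and Kavitha (2026) asked whether sparse preservers exist for edge failures, and obtained a 2-approximate one with $O(n^{3/2})$ edges. We construct an {\em exact} preserver with $O(n^{3/2})$ edges in polynomial time, and it tolerates a node failure as well. The proof uses one laminar {\em dual certificate} of $G$ to control all failures at once. For edge failures, we show that the best possible size is governed by that of directed distance preservers for $n$ pairs; in particular, $\Omega(n^{4/3})$ edges can be necessary. The upper bound for edge failures extends to weighted matroid intersection. With two failures, $\Omega(n^2)$ edges can be necessary.
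\end{abstract}

\section{Introduction}
Let $G=(V\cup\{r\},E)$ be a directed graph with root $r$, where $|V|=n$ and each edge $e$ has a real cost $c(e)$. An {\em arborescence} is an out-tree that is rooted at $r$ and spans all nodes; we assume that $G$ has one. A {\em fault} is an edge or a non-root node, and $G-\varphi$ is the graph left when the fault $\varphi$ is deleted. We wish to discard most edges of $G$ before the fault is known, without increasing the cost of the best arborescence that avoids it.

\begin{definition}
A spanning subgraph $H$ of $G$ is a preserver for a set $\Phi$ of faults if, for every $\varphi\in\Phi$ such that $G-\varphi$ has an arborescence, $H-\varphi$ contains a min-cost arborescence of $G-\varphi$.
\end{definition}

\noindent{\bf An application in network design.}
A min-cost arborescence is the cheapest way to broadcast from $r$ over one-way links. When a link or a station goes down, the broadcast has to be rerouted until it is repaired. A preserver tells the operator which links to keep on standby. It also speeds up the rerouting, since a min-cost arborescence in a graph with $m$ edges can be found in $O(m+n\log n)$ time~\cite{GGST}.

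For undirected spanning trees, one exchange repairs an edge failure, so one spare edge per tree edge suffices. Arborescences behave differently. Take nodes $u,v,w$, edges $(r,u),(u,v),(u,w)$ of cost~0, edges $(r,v),(v,w),(w,u)$ of cost~1, and a second edge from $r$ to $u$ of cost~4. If the cheap edge $(r,u)$ fails, then the new optimum consists of the three edges of cost~1, so {\em every} node changes its parent. The union of all replacement arborescences thus has no obvious bound better than $O(n^2)$.

\subsection{Our Problem and Results}
Dey and Kavitha~\cite{DK} asked whether every digraph with edge costs has a sparse preserver for edge faults. They constructed a subgraph with $O(n^{3/2})$ edges that, after any edge fault, contains an arborescence of at most twice the optimal cost. We answer their question affirmatively. Within the same size bound, we remove the factor~2 and also allow node faults.

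\begin{theorem}\label{thm:main}
Every digraph with edge costs has a preserver for all edge faults and all node faults with $O(n^{3/2})$ edges. It can be computed in polynomial time.
\end{theorem}

After a fault, an optimal arborescence can therefore be recovered in $O(n^{3/2})$ time. Section~\ref{sec:dual} describes the replacement arborescences in terms of a dual solution for the intact graph, and Section~\ref{sec:algo} derives Theorem~\ref{thm:main} from this description.

\medskip
\noindent{\bf The optimal size.}
Let $F(n)$ be the number of edges that a preserver for edge faults needs in the worst case. Let $D(n)$ be the least number with the following property: given a digraph on at most $n$ nodes with nonnegative lengths, and at most $n$ ordered pairs of nodes, some subgraph with at most $D(n)$ edges retains the distance of each pair. Such a subgraph is called a {\em distance preserver}. Coppersmith and Elkin~\cite{CE} proved that $D(n)=\Omega(n^{4/3})$ and $D(n)=O(n^{3/2})$.

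\begin{theorem}\label{thm:equiv}
For $n\ge2$, we have $D(\lfloor n/2\rfloor)\le F(n)\le D(n)+2n$. In particular, $F(n)=\Omega(n^{4/3})$.
\end{theorem}

So exact preservers of near-linear size do not always exist. We do not determine the exponent between $4/3$ and $3/2$; by Theorem~\ref{thm:equiv}, for edge faults this is the same problem as determining it for distance preservers. The upper bound is proved in Section~\ref{sec:matroid} for common bases of any two matroids of rank $n$.

\medskip
\noindent{\bf More than one fault.}
Theorem~\ref{thm:main} has no analog for two simultaneous faults.

\begin{theorem}[$\star$\footnote{The proofs of statements marked with $\star$ are in the Appendix.}]\label{thm:two}
For every $n$ divisible by $4$, there is a digraph $G$ with edge costs in which $n^2/16$ edges have the following property: for some $f,f'\in E$, the graph $G-f-f'$ has an arborescence, and all its min-cost arborescences use this edge.
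\end{theorem}

\subsection{Background and Related Work}
Without costs, the task is to preserve reachability from $r$. Baswana, Choudhary, and Roditty~\cite{BCR} showed that $O(2^kn)$ edges suffice for this under $k$ faults. Preserving all distances from $r$ under one fault takes $\Theta(n^{3/2})$ edges in unweighted graphs~\cite{PP} and can take $\Omega(n^2)$ edges in weighted graphs~\cite{DTCR}.

Bodwin, Grandoni, Parter, and Vassilevska Williams~\cite{BGPV} related $D(n)$ to preserving a single distance under one fault, and they gave quadratic lower bounds for two faults. Our lower bounds adapt a device from~\cite{BGPV,DTCR}, in which the position of a fault on a path selects an entrance to the rest of the graph.

The work closest to ours is~\cite{DK}. We know of no earlier subquadratic bound for exact arborescence preservers, for either kind of fault.

\medskip
\noindent{\bf Techniques.}
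The min-cost arborescence LP has a laminar optimal dual solution, as shown by Edmonds~\cite{Edm} and Fulkerson~\cite{Ful}. We use such a solution as a dual certificate, as Kavitha, Kir\'aly, Matuschke, Schlotter, and Schmidt-Kraepelin~\cite{KKMSS} do for popular branchings. In their problem, each candidate solution has its own min-cost arborescence instance, yet one laminar family constrains the dual certificates of all popular solutions. Its maximal sets can be spanned by fixed {\em safe} edges, so only the edges entering them remain to be chosen.

Similarly, one laminar family serves all our instances $G-x$ for $x\in V$. The dual sets that avoid $x$ survive its failure, and the remaining choices form $O(n)$ shortest paths in total. Each path is shortest for a length function that depends on its fault, so bounds for distance preservers do not apply directly. Laminarity shows, however, that two of these paths cannot merge at three nodes in the same order, if we disregard the edges of the certificate. We then use the following theorem, which strengthens a result of Marcus and Tardos~\cite{MT}.

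\begin{theorem}[Janzer, Janzer, Methuku, and Nagy~\cite{JJMN}]\label{thm:orders}
Let $L_1,\dots,L_N$ be linear orders on subsets of a set of $N$ symbols. If no three symbols appear in the same order in $L_i$ and $L_j$ for any $i\ne j$, then $\sum_i|L_i|=O(N^{3/2})$.
\end{theorem}

\noindent{\bf Notation.}
Parallel edges are allowed. We discard loops and edges entering $r$. For $X\subseteq V$, we write $\delta^-(X)$ for the set of edges with head in $X$ and tail outside $X$. The cost or length of an edge set is the sum over its edges. For a path $P$, the subpath from $a$ to $b$ is $P[a,b]$, and $P[a,b)$ is the set of its nodes other than $b$. In a laminar family, the {\em children} of $X$ are the maximal members properly contained in $X$.

\section{Dual Certificates}\label{sec:dual}
The dual of the min-cost arborescence LP has a variable $y_X$ for each nonempty $X\subseteq V$. It maximizes $\sum_Xy_X$ subject to
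\begin{equation}\label{eq:dual}
\sum_{X:\,e\in\delta^-(X)}y_X\le c(e)\quad\forall\,e\in E,
\qquad\qquad y_X\ge0\quad\text{if }|X|\ge2.
\end{equation}
We need a solution together with an edge that determines each of its values.

\begin{definition}\label{def:cert}
A dual certificate consists of a laminar family $\Y$ of nonempty subsets of $V$ that contains all singletons, a solution $y$ of \eqref{eq:dual} that vanishes outside $\Y$, and an edge $e_X\in\delta^-(X)$ for each $X\in\Y$, such that:
\begin{itemize}
\item[(C1)] If $v$ is the head of $e_X$, then $c(e_X)=\sum_{Y:\,v\in Y\subseteq X}y_Y$.
\item[(C2)] If $|X|\ge2$ and the children $Y$ of $X$ are contracted, then their edges $e_Y$ form one directed cycle through all of them.
\item[(C3)] If the maximal members $Y$ of $\Y$ are contracted, then their edges $e_Y$ form an arborescence.
\end{itemize}
\end{definition}

This is the structure produced by the algorithm of~\cite{Edm,Ful}.

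\begin{lemma}[$\star$]\label{lem:exists}
A dual certificate exists and can be found in polynomial time.
\end{lemma}

Fix a dual certificate and let $K=\{e_X:X\in\Y\}$. By laminarity, $|K|\le|\Y|<2n$. From now on, the letters $X$ and $Y$ range over $\Y$.

\begin{lemma}\label{lem:inside}
For every $X\in\Y$ and $v\in X$, the edges $e_Y$ with $Y\subsetneq X$ contain an out-tree with root $v$ and node set $X$ whose cost is $\sum_{Y\subseteq X:\,v\notin Y}y_Y$.
\end{lemma}
\begin{proof}
We use induction on $|X|$, the case $|X|=1$ being trivial. Take the cycle in (C2) and omit the edge that enters the child containing $v$. Span that child inductively from $v$, and span each other child $X'$ from the head of $e_{X'}$. By (C1), the edge $e_{X'}$ and the tree in $X'$ together cost $\sum_{Y\subseteq X'}y_Y$. Adding these costs proves the lemma. \qed
\end{proof}

Let $Z\subseteq V$. An edge is {\em $Z$-safe} if it equals $e_Y$ for some $Y$ disjoint from $Z$. Its head then lies outside $Z$, although its tail may lie in $Z$. The {\em $Z$-blocks} are the maximal members of $\Y$ that are disjoint from $Z$. They partition $V\setminus Z$. By Lemma~\ref{lem:inside}, every member of $\Y$ disjoint from $Z$ is strongly connected by $Z$-safe edges. For $Z=\{x\}$, we speak of $x$-safe edges and $x$-blocks.

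\begin{lemma}\label{lem:reach}
Every $v\in V\setminus Z$ is reachable from $Z\cup\{r\}$ by a path of $Z$-safe edges.
\end{lemma}
\begin{proof}
Start at the $Z$-block containing $v$. From a block $X$, move to the block containing the tail of $e_X$, and stop if this tail is in $Z\cup\{r\}$. Blocks are strongly connected by $Z$-safe edges, so it suffices to show that this process does not cycle.

Call two members of $\Y$ siblings if they are children of the same set or are both maximal. Suppose we move from $X$ to another block. By (C2) and (C3), the tail of $e_X$ lies in a sibling $X'$ of $X$. Every member properly containing $X'$ properly contains $X$, and hence meets $Z$. So the next block is a subset of $X'$. Thus the depth in $\Y$ never decreases, and it stays the same only if the next block is $X'$.

It follows that all blocks on a cycle of the process are siblings. By (C3), they are not maximal members. By (C2), they are then all the children of one set. That set is disjoint from $Z$, which contradicts the maximality of the blocks. \qed
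\end{proof}

When a node $x$ fails, we keep the dual values of the sets that avoid $x$. Let $W_x=\sum_{Y:\,x\notin Y}y_Y$, and define the {\em length} of an edge $e$ of $G-x$ by
\begin{equation}\label{eq:length}
\ell_x(e)\ =\ c(e)-\sum_{\substack{Y:\,x\notin Y\\ e\in\delta^-(Y)}}y_Y
\ =\ s(e)+\sum_{\substack{Y:\,x\in Y\\ e\in\delta^-(Y)}}y_Y,
\end{equation}
where $s(e)\ge0$ is the slack of $e$ in \eqref{eq:dual}. Every set in the last sum contains both $x$ and the head of $e$, so its value is nonnegative. Hence $\ell_x(e)\ge0$.

If $x\notin X$ and $e_X$ is an edge of $G-x$, then the subsets of $X$ alone contribute $c(e_X)$ to the first sum, by (C1). Any other set in that sum properly contains $X$ and has nonnegative value. So $\ell_x(e_X)=0$.

We now break ties. Number the edges of $E\setminus K$ and add $\varepsilon2^i$ to the cost of the $i$-th one. Choose $\varepsilon>0$ so that the total increase is smaller than every nonzero difference between the costs, or between the $\ell_x$-lengths, of two edge sets. (An algorithm can treat $\varepsilon$ symbolically.) The certificate stays valid, and an arborescence that is optimal for the new costs is optimal for the old ones. We use $c$, $s$, and $\ell_x$ for the new values, and obtain the following.

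\begin{observation}\label{obs:lengths}
For each $x\in V$, the following hold in $G-x$.
\begin{itemize}
\item[(a)] All lengths are nonnegative, the $x$-safe edges have length zero, and the edges outside $K$ have positive length.
\item[(b)] Two edge sets of equal length contain the same edges of $E\setminus K$.
\end{itemize}
\end{observation}

The {\em terminals} of $x$ are the heads of the edges of $K$ whose tail is $x$. A {\em repair} for $x$ is an edge set of $G-x$ in which $r$ reaches every terminal of $x$. The next lemma reduces the failure of $x$ to finding a shortest repair.

\begin{lemma}\label{lem:repair}
Every arborescence $A'$ of $G-x$ satisfies $c(A')\ge\ell_x(A')+W_x$. If $S$ is a repair for $x$, then $S\cup K$ contains an arborescence $A$ of $G-x$ with $\ell_x(A)\le\ell_x(S)$ and $c(A)=\ell_x(A)+W_x$.
\end{lemma}
\begin{proof}
By \eqref{eq:length}, we have $c(A')=\ell_x(A')+\sum_{Y:\,x\notin Y}y_Y\,|A'\cap\delta^-(Y)|$. Each singleton in this sum is entered exactly once. Each larger set is entered at least once and has $y_Y\ge0$. This proves the first statement.

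For the second, add the $x$-safe edges of $G-x$ to $S$. This does not change its length. Now $r$ reaches every node: Lemma~\ref{lem:reach} gives a safe path from $r$ or from $x$, and in the latter case the second node of the path is a terminal.

Contract the $x$-blocks and choose, within this edge set, an arborescence of the contracted graph. If it enters the block $X$ by an edge $e$ with head $v$, span $X$ from $v$ by Lemma~\ref{lem:inside}. We obtain an arborescence $A\subseteq S\cup K$ of $G-x$. Its edges outside $S$ are $x$-safe, so $\ell_x(A)\le\ell_x(S)$.

The sets that avoid $x$ and are entered by $e$ are exactly those with $v\in Y\subseteq X$. So $e$ and the tree inside $X$ together cost
\[
c(e)+\sum_{Y\subseteq X:\,v\notin Y}y_Y\ =\ \ell_x(e)+\sum_{Y\subseteq X}y_Y.
\]
Summing over the blocks gives $c(A)=\ell_x(A)+W_x$. \qed
\end{proof}

\section{Arborescence Preserver Algorithm}\label{sec:algo}
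We first treat node faults; edge faults follow in Section~\ref{sec:edges}. The algorithm keeps the edges of the certificate and one shortest repair for each node.

\begin{enumerate}
\item Compute a dual certificate of $G$ and its edge set $K$. Break ties as in Section~\ref{sec:dual}.
\smallskip
\item For each $x\in V$ such that $G-x$ has an arborescence:
\begin{itemize}
\item compute an arborescence $A_x$ of $G-x$ of minimum $\ell_x$-length;
\item let $S_x$ be the union of the paths in $A_x$ from $r$ to the terminals of $x$.
\end{itemize}
\smallskip
\item Return the subgraph $H$ with edge set $K\cup\bigcup_xS_x$.
\end{enumerate}

The algorithm performs at most $n+1$ min-cost arborescence computations, so it runs in polynomial time.

\paragraph{\bf Correctness of the algorithm.}
This follows directly from Lemma~\ref{lem:repair}.

\begin{lemma}\label{lem:correct}
Each $S_x$ is a shortest repair for $x$, and $H$ is a preserver for all node faults.
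\end{lemma}
\begin{proof}
For any repair $S$, Lemma~\ref{lem:repair} and the choice of $A_x$ give $\ell_x(S_x)\le\ell_x(A_x)\le\ell_x(S)$. Applied to $S_x$, that lemma also gives an arborescence $A$ of $H-x$ with $c(A)\le\ell_x(A_x)+W_x$. Every arborescence $A'$ of $G-x$ has $c(A')\ge\ell_x(A')+W_x\ge\ell_x(A_x)+W_x$. So $A$ is optimal in $G-x$. \qed
\end{proof}

\paragraph{\bf Size of the preserver.}
Each $S_x$ is an out-tree whose leaves are terminals. Cut it into edge-disjoint paths at its terminals and at its nodes of out-degree at least~2. We call these paths the {\em segments} of $x$.

If $x$ has $k$ terminals, then $S_x$ has at most $k$ nodes of out-degree at least~2, so $x$ has at most $2k$ segments. Each edge of $K$ supplies a terminal only to its own tail. Hence there are at most $2|K|<4n$ segments in total.

\begin{observation}\label{obs:shortest}
The following hold with respect to $\ell_x$.
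\begin{itemize}
\item[(a)] Every segment of $x$, and hence each of its subpaths, is a shortest path in $G-x$.
\item[(b)] If $S_x$ enters $v$ by an edge outside $K$, then $G-x$ has no $r$-$v$ path of length zero.
\end{itemize}
\end{observation}
Indeed, replacing a segment by a shorter path with the same ends would give a shorter repair. So would replacing the edge in (b) by an $r$-$v$ path of length zero.

Assign each edge of $H$ outside $K$ to exactly one segment that contains it. The {\em list} of a segment consists of the heads of the edges assigned to it, in the order in which the segment visits them. The nodes in a list are distinct, and the total size of the lists is the number of edges of $H$ outside $K$. Two segments of the same node $x$ have disjoint lists, because $S_x$ enters each node at most once.

For the next two lemmas, let $P$ be a segment of $x$ and let $P'$ be a segment of $x'\ne x$. Let $U$ be the largest member of $\Y$ that contains $x$ but not $x'$. Let $U'$ be the largest member that contains $x'$ but not $x$. By laminarity, $U$ and $U'$ are disjoint. Also, every member that contains $x$ but not $x'$ is a subset of $U$, and symmetrically for $U'$.

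\begin{lemma}\label{lem:pair}
If $a$ precedes $b$ in the lists of both $P$ and $P'$, then $P[a,b)$ meets $U'$ or $P'[a,b)$ meets $U$.
\end{lemma}
\begin{proof}
Suppose neither holds. Let $Q=P[a,b]$ and $Q'=P'[a,b]$. Then $a\notin U\cup U'$. Since $b$ lies on both paths, it differs from $x$ and $x'$. So both $Q$ and $Q'$ avoid $x$ and $x'$.

For a path $R$ avoiding $x$ and $x'$, define
\[
p(R)=\sum_{Y:\,x\in Y\subseteq U}y_Y\,|R\cap\delta^-(Y)|,
\qquad
p'(R)=\sum_{Y:\,x'\in Y\subseteq U'}y_Y\,|R\cap\delta^-(Y)|.
\]
The singletons $\{x\}$ and $\{x'\}$ are never entered, so all terms are nonnegative. By \eqref{eq:length}, we have $\ell_x(R)=\ell_{x'}(R)+p(R)-p'(R)$.

Consider a set $Y$ with $x\in Y\subseteq U$. Since $P'[a,b)$ avoids $U$, the path $Q'$ enters $Y$ once if $b\in Y$, and otherwise not at all. Since $a\notin U$, the path $Q$ enters $Y$ at least once if $b\in Y$. Hence $p(Q')\le p(Q)$. Symmetrically, $p'(Q)\le p'(Q')$. Moreover, $\ell_{x'}(Q')\le\ell_{x'}(Q)$ by Observation~\ref{obs:shortest}(a). Therefore
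\begin{align*}
\ell_x(Q')-\ell_x(Q)\ =\ &\bigl(\ell_{x'}(Q')-\ell_{x'}(Q)\bigr)+\bigl(p(Q')-p(Q)\bigr)\\
&+\bigl(p'(Q)-p'(Q')\bigr)\ \le\ 0.
\end{align*}

As $Q$ is shortest for $\ell_x$, we get $\ell_x(Q)=\ell_x(Q')$. The last edge of $Q$ is outside $K$, so it lies on $Q'$ by Observation~\ref{obs:lengths}(b). It enters $b$, so it is the last edge of $Q'$. Since $b$ is in both lists, this edge was assigned to both $P$ and $P'$, a contradiction. \qed
\end{proof}

Thus two lists can agree on a pair only if one segment passes through the dual set around the other's fault. The safe edges prevent this from happening twice in a row.

\begin{lemma}\label{lem:triple}
No three nodes appear in the same order in the lists of $P$ and $P'$.
\end{lemma}
\begin{proof}
Suppose $v_1,v_2,v_3$ appear in this order in both lists. Both segments enter each of these nodes by an edge outside $K$, which has positive length. By Lemma~\ref{lem:inside}, the set $U'$ is strongly connected in $G-x$ by edges of $\ell_x$-length zero. Likewise, $U$ is strongly connected in $G-x'$ by edges of $\ell_{x'}$-length zero.

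Apply Lemma~\ref{lem:pair} to $v_1,v_2$. By symmetry, we may assume that $P[v_1,v_2)$ meets $U'$. Then $P[v_2,v_3)$ does not meet $U'$. Otherwise, a subpath of $P$ between two nodes of $U'$ would contain the edge entering $v_2$, contradicting Observation~\ref{obs:shortest}(a). Applying Lemma~\ref{lem:pair} to $v_2,v_3$, we conclude that $P'[v_2,v_3)$ meets $U$.

So $P$ has a subpath of positive length from $U'$ to $v_3$, and $P'$ has one from $U$ to $v_3$. By Observation~\ref{obs:shortest} and the strong connectivity noted above:
\begin{itemize}
\item[(i)] $G-x$ has no path of $\ell_x$-length zero from $U'\cup\{r\}$ to $v_3$;
\item[(ii)] $G-x'$ has no path of $\ell_{x'}$-length zero from $U$ to $v_3$.
\end{itemize}

In particular, $v_3$ lies outside $Z=U\cup U'$. Lemma~\ref{lem:reach} gives a path $R$ of $Z$-safe edges from $Z\cup\{r\}$ to $v_3$. These edges are both $x$-safe and $x'$-safe, and only the first node of $R$ can lie in $Z$. If $R$ starts in $U'\cup\{r\}$, then it avoids $x$ and contradicts~(i). If it starts in $U$, then it avoids $x'$ and contradicts~(ii). \qed
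\end{proof}

\begin{theorem}\label{thm:nodes}
The algorithm returns a preserver for all node faults with $O(n^{3/2})$ edges.
\end{theorem}
\begin{proof}
There are fewer than $4n$ lists over $n$ symbols. Add empty lists and unused symbols until there are $N=4n$ of each. By Lemma~\ref{lem:triple} and the disjointness of lists that belong to the same node, Theorem~\ref{thm:orders} applies. So $H$ has $O(n^{3/2})$ edges outside $K$, and $|K|<2n$. Lemma~\ref{lem:correct} completes the proof. \qed
\end{proof}

\subsection{An extension of the algorithm: edge faults}\label{sec:edges}
\noindent{\bf Proof of Theorem~\ref{thm:main}.}
Let $T$ be a min-cost arborescence of $G$. It remains optimal if an edge outside $T$ fails. To handle the other edges, form $G^+$ by replacing each $f=(u,v)\in T$ with a new node $z_f$, an edge $(u,z_f)$ of cost~0, and an edge $(z_f,v)$ of cost $c(f)$. The graph $G^+$ has $2n$ non-root nodes.

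Each new node has only one incoming edge. Dropping the edges that enter new nodes, and reading the edge leaving $z_g$ as $g$, therefore gives a cost-preserving bijection from the arborescences of $G^+-z_f$ to those of $G-f$.

Apply Theorem~\ref{thm:nodes} to $G^+$ and translate the output back to $G$ in this way. Together with $T$, this is a preserver for all edge faults. Its union with the preserver that Theorem~\ref{thm:nodes} gives for $G$ has $O(n^{3/2})$ edges and handles all faults. \qed

\section{Common Bases and Distance Preservers}\label{sec:matroid}
The arborescences of $G$ are the common bases of two matroids of rank $n$: the graphic matroid, and the partition matroid that allows one edge into each node of $V$. So the following theorem implies the upper bound in Theorem~\ref{thm:equiv}. We prove the lower bound in the Appendix.

\begin{theorem}\label{thm:matroid}
Let $M_1,M_2$ be matroids of rank $n$ on a set $E$ with costs $c$. There is a set $S\subseteq E$ with $|S|\le D(n)+2n$ such that, for each $f\in E$, if $E-f$ contains a common base, then $S-f$ contains a cheapest such base.
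\end{theorem}

We may assume that a common base exists and, after a small perturbation, that distinct subsets have distinct costs. Let $T$ be the cheapest common base. The {\em exchange digraph} $\Delta$ has node set $E$. For $g\in T$ and $e\notin T$, it has an $M_1$-arc $(g,e)$ if $T-g+e$ is a base of $M_1$, and an $M_2$-arc $(e,g)$ if $T-g+e$ is a base of $M_2$. A node $e\notin T$ has weight $c(e)$, and a node $g\in T$ has weight $-c(g)$.

We use three standard facts~\cite[Chapters 39 and 41]{Sch}, for $i\in\{1,2\}$ and $T'\subseteq E$.
\begin{itemize}
\item[(M1)] If $T'$ is a base of $M_i$, then the $M_i$-arcs contain a perfect matching between $T\setminus T'$ and $T'\setminus T$.
\item[(M2)] If they contain exactly one such perfect matching, then $T'$ is a base of $M_i$.
\item[(M3)] Since $T$ is a cheapest common base, no cycle of $\Delta$ has negative weight.
\end{itemize}
Because of the perturbation, all cycles have positive weight. The next lemma is a variant of the usual shortest-cycle argument for weighted matroid intersection~\cite[Chapter 41]{Sch}.

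\begin{lemma}[$\star$]\label{lem:cycle}
Suppose some common base avoids $f\in T$. Then $\Delta$ has a cycle through $f$. If $C$ is such a cycle of minimum weight, then $T\mathbin{\triangle}V(C)$ is a cheapest common base avoiding $f$.
\end{lemma}

\noindent{\bf Proof of Theorem~\ref{thm:matroid}.}
We compress $\Delta$ to a digraph $\Gamma$ on the $n$ nodes of $T$, with loops allowed. If $(g,e)$ and $(e,h)$ are arcs of $\Delta$ for some $e\notin T$, then $\Gamma$ gets an arc $(g,h)$. Its {\em label} is the cheapest such $e$, and its length is $c(e)-c(g)$.

Inserting the labels lifts a closed walk of $\Gamma$ to a closed walk of $\Delta$ of the same weight. Hence $\Gamma$ has no negative cycle, and node potentials make all its lengths nonnegative without changing the length of any closed walk.

Let $f\in T$ be avoided by some common base, and let $\omega_f$ be the minimum weight of a cycle through $f$ in $\Delta$. Such a cycle projects to a closed walk of $\Gamma$ of length at most $\omega_f$. Conversely, since all cycles are positive, a closed walk through $f$ in $\Delta$ has weight at least $\omega_f$, with equality only if it is a single cycle. So every shortest nonempty closed walk through $f$ in $\Gamma$ lifts to a cycle as in Lemma~\ref{lem:cycle}.

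For each such $f$, let $(f,h_f)$ be the first arc of one of these shortest walks. Take a distance preserver of $\Gamma$ with at most $D(n)$ arcs for the pairs $(h_f,f)$. Let $S$ consist of $T$, the labels of the arcs $(f,h_f)$, and the labels of the arcs of the distance preserver. Then $|S|\le D(n)+2n$.

The arc $(f,h_f)$, followed by a shortest $h_f$-$f$ path in the distance preserver, is a shortest closed walk through $f$. Its lift lies within $S$, so Lemma~\ref{lem:cycle} gives the required base. For $f\notin T$, we use $T$ itself. \qed

\newpage
\section*{Appendix}
\appendix
\section{Missing proofs from Sections~\ref{sec:dual} and~\ref{sec:matroid}}

\noindent{\bf Proof of Lemma~\ref{lem:exists}.}
We build $\Y$ from the bottom up, starting with the singletons. Whenever we add a set $X$, it is maximal in the current family, and we put
\[
y_X=\min_{e\in\delta^-(X)}\Bigl(c(e)-\sum_{Y\subsetneq X:\,e\in\delta^-(Y)}y_Y\Bigr).
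\]
The set $\delta^-(X)$ is nonempty because $G$ has an arborescence. Let $e_X$ attain the minimum; then (C1) holds.

Once all singletons are present, the edge constraints in \eqref{eq:dual} hold. Each later addition preserves them, because an edge entering $X$ enters no current set other than $X$ and subsets of $X$. Their validity just before the addition gives $y_X\ge0$.

Contract the current maximal sets. If their edges $e_Y$ contain a cycle, add the union of the sets on this cycle and repeat. The new set satisfies (C2). Each step reduces the number of maximal sets, so there are fewer than $n$ steps. At the end, every maximal set has one chosen incoming edge and these edges form no cycle, which is (C3). \qed

\medskip
\noindent{\bf Proof of Lemma~\ref{lem:cycle}.}
Let $T'$ be a common base avoiding $f$. The two matchings in (M1) form disjoint cycles covering $T\mathbin{\triangle}T'$, of total weight $c(T')-c(T)$. One of them contains $f$, and the others have positive weight. So $c(T')\ge c(T)+\omega$, where $\omega$ is the weight of $C$. The set $T\mathbin{\triangle}V(C)$ costs exactly $c(T)+\omega$, and it remains to show that it is a common base.

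Suppose it is not a base of $M_i$. By (M2), the $M_i$-arcs contain a perfect matching on $V(C)$ different from the one used by $C$. Together with the remaining arcs of $C$, it gives a cover $C'\ne C$ of $V(C)$ by disjoint cycles. If $C'$ had several cycles, then the one through $f$ would weigh less than $\omega$. So $C'$ is a single cycle.

Follow $C'$ from $f$ to its first arc outside $C$. This arc jumps forward along $C$ and skips at least one node $z$. Using it as a shortcut of $C$ gives a cycle $C_1$ through $f$ that avoids $z$. Remove $C_1$ from the multiset union of the arcs of $C$ and $C'$. The remainder has equal in-degree and out-degree at each node, and it visits $f$ once and $z$ twice. So it decomposes into at least two cycles, one of which contains $f$. That cycle and $C_1$ each weigh at least $\omega$, and the others have positive weight. This contradicts the fact that the total weight is $2\omega$. \qed

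\section{Lower Bounds: Proofs of Theorems~\ref{thm:equiv} and~\ref{thm:two}}

\noindent{\bf Proof of the lower bound in Theorem~\ref{thm:equiv}.}
Let $\Gamma$ be a digraph on at most $\lfloor n/2\rfloor$ nodes with nonnegative lengths, and let $(s_1,t_1),\dots,(s_q,t_q)$ be $q\le\lfloor n/2\rfloor$ pairs. We may assume that $q\ge1$ and that each $t_i$ is reachable from $s_i$, at distance $d_i$. Choose $L$ larger than the total length of $\Gamma$.

To form $G$, use the lengths of $\Gamma$ as costs and add nodes $r=u_0,u_1,\dots,u_q$ with the following edges:
\begin{itemize}
\item edges $(u_{i-1},u_i)$ for all $i$, and edges from $u_q$ to every node of $\Gamma$, of cost~0;
\item an {\em entry edge} $(u_{i-1},s_i)$ of cost $(q-i+1)L$ for each $i$;
\item an {\em exit edge} $(t_i,u_i)$ of cost $L$ for each $i$.
\end{itemize}
If there are fewer than $n$ non-root nodes, attach further leaves to $r$ at cost~0.

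Let $(u_{i-1},u_i)$ fail. The $i$-th entry edge, a shortest $s_i$-$t_i$ path, and the $i$-th exit edge extend to an arborescence by edges of cost~0. Its cost is $(q-i+2)L+d_i<(q-i+3)L$.

Every arborescence must now use the $i$-th exit edge to enter $u_i$. To reach $\Gamma$, it must also use an entry edge of index at most $i$. By the cost bound, a min-cost arborescence therefore uses the $i$-th entry and exit edges and no other entry or exit edge. Its path from $r$ to $u_i$ contains an $s_i$-$t_i$ path in $\Gamma$, of length at most $d_i$.

So the edges of $\Gamma$ in any preserver for edge faults form a distance preserver for the given pairs. Hence $F(n)\ge D(\lfloor n/2\rfloor)$. \qed

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:two}.}
Let $q=n/4$. Take nodes $u_i,w_i,s_i,t_i$ for $1\le i\le q$, and put $u_0=w_0=r$. For all $i,j\in\{1,\dots,q\}$, add:
\begin{itemize}
\item the edges $(u_{i-1},u_i)$, $(w_{j-1},w_j)$, and $(s_i,t_j)$, of cost~0;
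\item edges from $w_q$ to $u_i$, $s_i$, and $t_i$, of cost~0;
\item an entry edge $(u_{i-1},s_i)$ of cost $q-i+1$ and an exit edge $(t_j,w_j)$ of cost~1.
\end{itemize}

Let $(u_{i-1},u_i)$ and $(w_{j-1},w_j)$ fail. The $i$-th entry edge, the edge $(s_i,t_j)$, and the $j$-th exit edge extend by edges of cost~0 to an arborescence of cost $q-i+2$.

Every arborescence needs the $j$-th exit edge to enter $w_j$. It also needs an entry edge of index at most $i$ to leave $\{u_0,\dots,u_{i-1},w_0,\dots,w_{j-1}\}$. So the only edges of positive cost in a min-cost arborescence are the $i$-th entry edge and the $j$-th exit edge.

Its path from $r$ to $w_j$ therefore passes through $s_i$ and then through some $t_h$. The only edge leaving $t_h$ is the $h$-th exit edge, so $h=j$. Thus each of the $q^2=n^2/16$ edges $(s_i,t_j)$ is forced by some pair of faults. \qed

\end{document}
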